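\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={160mm,245mm},centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Ev}{E^{\mathrm{vir}}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\pdeg}{pdeg}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}

\title{\textbf{Topological mirror symmetry for Hitchin systems\\ on nodal Deligne--Mumford curves}}
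\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every degeneration of smooth curves has a limit which is a Deligne--Mumford curve, in general with nodes and with non-trivial generic stabilizers. We prove topological mirror symmetry between $\SL_r$ and $\PGL_r$ for Higgs bundles on these limits, whenever there are no strictly semistable objects. The constant family gives the Hausel--Thaddeus conjecture. Other families extend it to the fixed loci of automorphisms of a curve, and to all stable curves of genus at least two with at least one marked point.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Mirror symmetry for Hitchin systems}
Hausel and Thaddeus \cite{HT} showed that the moduli spaces of $\SL_r$- and $\PGL_r$-Higgs bundles on a smooth projective curve are mirror partners in the sense of Strominger--Yau--Zaslow \cite{SYZ}. They conjectured that the two spaces have the same stringy Hodge numbers. SYZ duality concerns only the smooth Hitchin fibers, whereas this conjecture, called topological mirror symmetry, involves all of them.

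Huang \cite{Hu} began the study of this duality on Deligne--Mumford curves. He constructed the moduli stacks for smooth Deligne--Mumford curves, including those of $\PGL_r$-bundles which do not lift to $\GL_r$. Extending \cite{BD}, he proved SYZ duality, under numerical conditions, when the generic stabilizer is trivial. This leaves the question of what mirror symmetry says in the presence of generic stabilizers, and of nodes. Both appear when a smooth curve degenerates. We answer the question for the curves which arise in this way.

\subsection{Deligne--Mumford curves and moduli spaces of Higgs bundles}\label{subsec setup}
Let $\Delta$ be a smooth complex curve with a point $0$ and a local coordinate $t$. Let $C\to\Delta\setminus\{0\}$ be a family of smooth projective curves of genus $g\geq2$. Let $D\subset C$ be a divisor, possibly empty, which is finite \'etale over the base. Choose $N_0$ such that $(C,D)$ has stable reduction after adjoining $t^{1/N_0}$, and let $N$ be a multiple of $N_0$. The stable model over $s=t^{1/N}$ is the coarse space of a smooth stack $\mc S$. The special fiber $\mc X$ of $\mc S$ is a twisted curve \cite{AV} with an action of $\mu_N$. Our Deligne--Mumford curve is
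\[
\mc Y=\mc Y_N=[\mc X/\mu_N].
\]
Here are three examples.
\begin{itemize}
\item[(a)] The constant family with fiber $\Sigma$ gives the gerbe $\Sigma\times B\mu_N$.
\item[(b)] The family $(\Sigma\times\mathbb G_m)/\mu_N\to\mathbb G_m/\mu_N$ gives $[\Sigma/\mu_N]$. Any action of $\mu_N$ on $\Sigma$ is allowed, faithful or not.
\item[(c)] Take a smoothing of a stable pointed curve $X$ with smooth total space. Then $\mc Y_1=X$. The curve $\mc Y_N$ has coarse space $X$, generic stabilizer $\mu_N$, and stabilizer $\mu_N\times\mu_N$ at the nodes.
\end{itemize}

Let $T$ be the closed $3$-manifold lying over a small circle around $0$. Fix $r\geq2$ and put $H^i=H^i(T,\mu_r)$. Poincar\'e duality identifies $H^2$ with the character group of $H^1$. The \emph{degree} of $a\in H^2$ is its restriction to a fiber of $T\to S^1$, an element of $\Z/r$.

Suppose that $rN_0$ divides $N$. Every $a\in H^2$ then comes from a $\mu_r$-gerbe on $\mc Y$. Let $M_a$ be the moduli space of stable $\SL_r$-Higgs bundles on $\mc Y$ twisted by this gerbe, with full flags along $D$ (Definition \ref{def moduli}). It is smooth, and $H^1$ acts on it by tensor product. We do not fix the representations of the stabilizers, so $M_a$ has components of various even dimensions. Let $M_a^{(2d)}$ be its part of dimension $2d$. For $b\in H^2$, put
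\begin{equation}\label{eq Evir}
\Ev(M_a)_b=\sum_d(uv)^{-d}\,E\big(H^*_c(M_a^{(2d)},\C)_b;u,v\big).
\end{equation}
Here $E$ is the Hodge--Deligne polynomial, and the subscript denotes the isotypic part for the character $b$. Without a subscript, $\Ev$ refers to the whole cohomology. We call $a$ \emph{admissible} if there are no strictly semistable objects.

\subsection{Main results}

\begin{theorem}\label{thm main}
Suppose that $rN_0$ divides $N$. For all admissible classes $a,b\in H^2$,
\[
\Ev(M_a)_b=\Ev(M_b)_{-a}.
\]
A class $a$ is admissible in each of the following cases:
\begin{itemize}
\item[\rm(i)] $\mc Y$ is smooth, $D=\emptyset$, and the degree of $a$ is prime to $r$;
\item[\rm(ii)] $D$ contains a section, the stability parameters are general, and $a$ is arbitrary.
\end{itemize}
\end{theorem}

Put $M_{\SL_r}(\mc Y)=M_0$ and $M_{\PGL_r}(\mc Y)=\coprod_a[M_a/H^1]$. If $\mc Y$ is irreducible, the latter is the stack of all stable $\PGL_r$-Higgs bundles on $\mc Y$ (Subsection \ref{subsec pgl}).

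\begin{corollary}\label{cor slpgl}
In case {\rm(ii)} of Theorem $\ref{thm main}$, we have $\Ev(M_{\SL_r}(\mc Y))=\Ev(M_{\PGL_r}(\mc Y))$.
\end{corollary}

No twisted sectors are added to either side. They are already present as $\PGL_r$-bundles on which the generic stabilizer acts non-trivially. In example (a), the stack $M_{\PGL_r}(\mc Y)$ is the inertia stack of the $\PGL_r$-moduli stack of $\Sigma$, and the powers of $uv$ in \eqref{eq Evir} are the fermionic shifts. Case (i) of Theorem \ref{thm main} is then the refined Hausel--Thaddeus conjecture. In example (b), it is a mirror theorem for the fixed loci of an arbitrary automorphism of $\Sigma$. It relates moduli spaces with different numbers of stacky points (Example \ref{ex genus two}).

Example (c) carries topological mirror symmetry to the boundary of $\overline{\mc M}_{g,m}$. For a stable pointed curve $X$ with a smoothing as in (c), let $M_{\SL_r}^{\rm ord}(X)$ be the moduli space of stable, locally free, traceless Higgs bundles on $X$ with full flags at the marked points. The determinant is fixed as in Definition \ref{def higgs}, up to twists by the components of $X$ taken modulo the whole fiber.

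\begin{corollary}\label{cor stable}
Let $X$ be any stable curve of genus $g\geq2$ with $m\geq1$ marked points. For general stability parameters,
\[
\Ev\big(M^{\rm ord}_{\SL_r}(X)\big)=\frac1r\,\Ev\big(M_{\PGL_r}(\mc Y_r)\big).
\]
\end{corollary}

The factor $1/r$ appears because the right side contains all $r$ degrees. Thus the mirror of the $\SL_r$-Hitchin system of an ordinary nodal curve is found on a Deligne--Mumford curve.

\subsection{The Hausel--Thaddeus conjecture and related work}
For a smooth curve, the conjecture was proved by Groechenig--Wyss--Ziegler \cite{GWZ} using $p$-adic integration. Loeser--Wyss \cite{LW} and Maulik--Shen \cite{MS} gave further proofs and refinements. The parabolic case is treated in \cite{GO,SWW,Sh}. Hitchin systems on nodal curves are studied in \cite{BBN,BDD,BDP}, and fixed loci of automorphisms in \cite{GW}. We know of no earlier Hausel--Thaddeus identity for Higgs bundles in either of these two settings. The symmetric form of Theorem \ref{thm main} resembles the Langlands duality for $3$-manifolds conjectured by Ben-Zvi, Gunningham, Jordan and Safronov (see \cite{Jo}). We neither use nor prove that conjecture.

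Our strategy, which compares $p$-adic volumes fiber by fiber using Tate duality, is that of \cite{GWZ}. It cannot be applied to the Hitchin system of a nodal curve directly: the Hitchin morphism need not be proper, and its general fibers need not be abelian varieties. We integrate instead over the Hitchin system of the generic fiber of the degeneration, a curve over $\mathbb F_q((t))$ with bad reduction. This requires two steps.
\begin{itemize}
\item Since $\mc S$ is a regular surface, Langton's algorithm \cite{La} produces locally free limits. The non-proper moduli space therefore computes the whole volume, as a weak N\'eron model does in \cite{LS} (Section \ref{sec spectral}).
\item Inertia acts non-trivially on the $r$-torsion of the Jacobian. We handle all degrees, twists and gerbes at once by showing that the norm map of each spectral curve defines a Lagrangian subgroup of $H^2(C,\mu_r)$ (Section \ref{sec norm}).
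\end{itemize}
The local volume computation is the one of Denef--Loeser \cite{DL}. The use of twisted nodes to extend torsion line bundles is familiar from \cite{Ch}.

We do not treat partial flags, other groups, or strictly semistable objects. In particular, we do not verify admissibility for nodal curves without marked points. Our identities concern Hodge--Deligne polynomials, and we do not construct an isomorphism of cohomology groups.

\section*{Notations and conventions}
\begin{itemize}
\item We freely replace $\Delta$ by an \'etale neighborhood of $0$. Over $\C$, we identify $\mu_r$ with $\Z/r$ by $e^{2\pi i/r}$.
\item Cohomology of schemes and stacks with torsion or $\ell$-adic coefficients is \'etale cohomology.
\item For a $\mu_r$-gerbe $\mc G$, a $\mc G$-twisted sheaf is a sheaf of weight one on $\mc G$. The determinant of a twisted bundle of rank $r$ is an untwisted line bundle.
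\item The closure of $D$ in any model is also denoted by $D$.
\end{itemize}

\section{Preliminaries}

\subsection{Deligne--Mumford curves}
Near a node, $\mc S$ is \'etale locally $[\{xy=s\}/\mu_e]$, where $\mu_e$ acts by $(\zeta x,\zeta^{-1}y)$. Away from the nodes it is a scheme. Put $\mc T=[\mc S/\mu_N]$. This is a smooth Deligne--Mumford surface, proper over $\Delta$. It equals $C$ over $\Delta\setminus\{0\}$, and the divisor of $t$ on it is $N\mc Y$. The relative dualizing sheaf of $\mc S$ descends to a line bundle $\omega$ on $\mc T$, which restricts to the dualizing sheaves of $\mc Y$ and of the fibers of $C$. Let $\mc V$ be the group of divisors on $\mc T$ supported on $\mc Y$.

Proper base change gives restriction maps $H^i(\mc Y,\mu_r)\to H^i$.

\begin{lemma}\label{lem extend}
If $rN_0$ divides $N$, then $H^1(\mc Y,\mu_r)\simeq H^1$, and there is an exact sequence
\[
0\longrightarrow\mc V/r\mc V\xrightarrow{\ c_1\ }H^2(\mc Y,\mu_r)\longrightarrow H^2\longrightarrow0 .
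\]
\end{lemma}
\begin{proof}
Work over a small disc, and let $\mc T^\circ$ and $\mc Y^\circ$ be the complements of the nodes. By purity, $H^i(\mc T,\mu_r)=H^i(\mc T^\circ,\mu_r)$ for $i\leq2$. Consider the Gysin sequence
\[
H^{i-2}(\mc Y^\circ,\Z/r)\to H^i(\mc T^\circ,\mu_r)\to H^i\xrightarrow{\rm res}H^{i-1}(\mc Y^\circ,\Z/r).
\]
The stack $\mc T^\circ$ is the $r$-th root stack, along the reduced special fiber, of the corresponding stack for $N/r$. Every residue is therefore a multiple of $r$, hence zero.
\end{proof}

\subsection{Higgs bundles and stability}\label{subsec stability}
Let $\mc G$ be a $\mu_r$-gerbe on $\mc T$, and put $L=\omega(D)^{-r(r-1)/2}$. This is the determinant along the Hitchin section.

\begin{definition}\label{def higgs}
Let $V\in\mc V$. A \textbf{$\mc G$-twisted Higgs bundle of type $V$} on $\mc Y$, or on $\mc T$, consists of
\begin{itemize}
\item a $\mc G$-twisted vector bundle $E$ of rank $r$, with an isomorphism $\det E\simeq L(V)$;
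\item a full flag in $E|_D$;
\item a traceless morphism $\phi:E\to E\otimes\omega(D)$ whose residue along $D$ strictly lowers the flag.
\end{itemize}
On $C$ the definition is the same, and there is no type.
\end{definition}

The stability parameters are rational weights $0<\alpha_{p,1}<\dots<\alpha_{p,r}<1$ for $p\in D\cap\mc X$, and rational numbers $\theta_i$ for the irreducible components $\mc X_i$ of $\mc X$. They are required to be $\mu_N$-invariant. For a saturated subsheaf $E'\subset E|_{\mc X}$, put
\begin{equation}\label{eq pdeg}
\pdeg E'=\int_{\mc S}{\rm ch}_2(E')+\sum_p\sum_{j\in I_p(E')}\alpha_{p,j}-\sum_i\theta_i\rk_{\mc X_i}E',
\end{equation}
where $I_p(E')$ is the set of jumps of the flag induced on $E'_p$. For a vector bundle on $\mc X$, the first term is the usual degree. We normalize $\sum_i\theta_i$ so that $\pdeg E|_{\mc X}=0$; this does not depend on $E$ or $V$.

\begin{definition}
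A Higgs bundle on $\mc Y$ is \textbf{stable} (resp. \textbf{semistable}) if $\pdeg E'<0$ (resp. $\leq0$) for every saturated $\phi$-invariant subsheaf $0\neq E'\subsetneq E|_{\mc X}$. The gerbe $\mc G$ is \textbf{admissible} if every semistable $\mc G$-twisted Higgs bundle on $\mc Y$, of any type, is stable.
\end{definition}

The subsheaves $E'$ are not required to be equivariant or locally free.

By the orbifold-parabolic correspondence, the flags and weights can be absorbed in a root stack along $D$. There $\pdeg$ is additive on coherent sheaves, takes discrete values, and is positive on non-zero sheaves of finite length. By Riemann--Roch, it is a positive multiple of $\chi(\mc E^\vee\otimes-)$ plus a linear function of the ranks, for a generating sheaf $\mc E$ whose fibers are multiples of the regular representations. After a twist by an ample line bundle, our condition is thus the Simpson--Nironi stability of the spectral sheaf; see \cite{Ni} and \cite[Section 3.1]{Hu}. Consequently Harder--Narasimhan and Jordan--H\"older filtrations exist, a non-zero morphism between stable objects is an isomorphism, stability is open, and the semistable objects of each type form a bounded family.

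\begin{lemma}\label{lem admissible}
The gerbe $\mc G$ is admissible in cases {\rm(i)} and {\rm(ii)} of Theorem $\ref{thm main}$. This holds for every multiple $N$ of $N_0$.
\end{lemma}
\begin{proof}
(i) Tensoring with the inverse of a twisted line bundle on the smooth curve $\mc X$ turns $E|_{\mc X}$ into an ordinary bundle. Since $r$ divides $\deg L$, the degree of this bundle is prime to $r$.

(ii) There is a $\mu_N$-fixed point $p\in D\cap\mc X$. Let $E$ be semistable, and let $E'\subset E|_{\mc X}$ be an equivariant saturated invariant subsheaf with $\pdeg E'=0$. Such equations define a locally finite set of walls. For general parameters, the linear part of \eqref{eq pdeg} for $E'$ must then be $\lambda$ times the linear part for $E$, for some $\lambda$. The coefficients of the $\alpha_{p,j}$ give $\lambda\in\{0,1\}$. Those of the $\theta_i$ give $\rk_{\mc X_i}E'=\lambda r$ for all $i$. So $E'$ is zero or everything.

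Applying this to the socle, we see that $E|_{\mc X}$ is polystable. Its stable summands are locally free, so their sets of weights at $p$ are non-empty and pairwise disjoint. They are therefore pairwise non-isomorphic, and each is preserved by $\mu_N$. Hence there is only one.
\end{proof}

\section{Moduli spaces of Higgs bundles}

\subsection{Moduli spaces of twisted $\SL_r$-Higgs bundles}\label{subsec sl}
A stable object has automorphism group $\mu_r$. Rigidifying the stack of stable objects of type $V$ on $\mc Y$, we obtain a separated algebraic space $M_{\mc G,V}$ of finite type. Tensoring with $\mc O(\mc Y)$ preserves stability and replaces $V$ by $V+r\mc Y$.

\begin{definition}\label{def moduli}
Fix representatives of $\mc V/\Z\, r\mc Y$, and put
\[
M_{\mc G}=\coprod_{V\in\mc V/\Z\,r\mc Y}M_{\mc G,V}.
\]
If $rN_0$ divides $N$, choose for each $a\in H^2$ a gerbe $\mc G_a$ on $\mc T$ with class $a$, using Lemma \ref{lem extend}, and put $M_a=M_{\mc G_a}$. We take $\mc G_0$ to be trivial.
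\end{definition}

Only finitely many terms are non-empty. Indeed, subsheaves supported on subcurves bound the multidegree of a semistable bundle, and the multidegree of $\mc O(V)$ determines $V$ modulo $\Z\mc Y$. A torsion line bundle has degree zero on each component, so $H^1(\mc Y,\mu_r)$ acts on $M_{\mc G,V}$ by tensor product.

The deformations of $E|_{\mc X}$ are governed by the complex
\[
\mc K=\big[\,{\rm ParEnd}_0(E)\xrightarrow{[\phi,-]}{\rm SParEnd}_0(E)\otimes\omega(D)\,\big]
\]
on $\mc X$, formed from the traceless endomorphisms which preserve, resp. strictly lower, the flags. Stability gives $\mathbb H^0(\mc K)=0$. Serre duality then gives $\mathbb H^2(\mc K)=0$ and a $\mu_N$-invariant symplectic form on $\mathbb H^1(\mc K)$. The dimension of this space is $2n$, where
\[
n=(r^2-1)(g-1)+\tfrac12r(r-1)\deg D .
\]
Deformations on $\mc Y$ are the equivariant deformations on $\mc X$. So $M_{\mc G}$ is smooth, and its tangent space $\mathbb H^1(\mc K)^{\mu_N}$ has even dimension.

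\subsection{Moduli stacks of $\PGL_r$-Higgs bundles}\label{subsec pgl}
Suppose that $rN_0$ divides $N$. The twisted $\SL_r$-lifts of a $\PGL_r$-bundle, when they exist, form a torsor under the stack of $\mu_r$-torsors; see \cite[Section 3.3]{Hu}. Thus $[M_{\mc G_a,V}/H^1]$ is a stack of stable $\PGL_r$-Higgs bundles with a fixed topological type in $H^2(\mc Y,\mu_r)$. By Lemma \ref{lem extend}, the topological types correspond bijectively to the pairs $(a,V\bmod r\mc V)$.

If $\mc Y$ is irreducible, then $r\mc V=\Z\,r\mc Y$, and each topological type occurs exactly once in
\[
M_{\PGL_r}(\mc Y)=\coprod_{a\in H^2}[M_a/H^1].
\]
If $\mc Y$ is reducible, a point of this stack also records the class of $V$ modulo $r\mc Y$, on which stability depends. In all cases, $\Ev(M_{\PGL_r}(\mc Y))=\sum_a\Ev(M_a)_0$.

\subsection{Reduction to finite fields}\label{subsec reduction}
Choose a finitely generated subring $R\subset\C$ which contains $\mu_{rN}$ and in which $rN\cdot n!$ is invertible. We may assume that $\mc T$, $D$, the gerbes under consideration, and torsors representing $H^1(\mc Y,\mu_r)$ are defined over $R$.

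For a homomorphism from $R$ to a finite field $k=\mathbb F_q$, put
\[
O=k[[t]],\qquad F=k((t)),\qquad O'=k[[s]].
\]
We write $\mc T_O$, $\mc S_{O'}$ and $C_F$ for the base changes. After enlarging $R$, the following hold for every $k$.
\begin{itemize}
\item[(R1)] The stacks $\mc S_{O'}$ and $\mc T_O$ are regular.
\item[(R2)] The spaces $M_{\mc G}$ over $\C$ and over $k$ are fibers of one moduli space of finite type over $R$. Admissible gerbes remain admissible over $\bar k$.
\item[(R3)] There are isomorphisms $H^i(C_{F^{\rm nr}},\mu_r)\simeq H^i$, compatible with cup products and with restriction from $\mc Y$. Frobenius acts trivially on these groups.
\end{itemize}
Property (R2) follows from boundedness. Property (R3) follows from generic base change, applied to the direct image of $\mu_r$ from $C$ to $\Delta$ over $R$.

Define the virtual number of points by $\#^{\rm vir}M(k)=\sum_dq^{-d}\,\#M^{(2d)}(k)$. Its isotypic version is
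\[
\#^{\rm vir}M_a(k)_b=\sum_{d,i}(-1)^iq^{-d}\,{\rm Tr}\big({\rm Frob}\mid H^i_c(M^{(2d)}_{a,\bar k},\overline\Q_\ell)_b\big).
\]

\begin{lemma}\label{lem katz}
Suppose that two such counts agree over the extension of degree $r$ of every finite field over $R$. Then the corresponding polynomials $\Ev$ agree.
\end{lemma}
\begin{proof}
This is the argument of \cite{It}, \cite[Appendix]{HRV} and \cite[Section 2]{GWZ}. By stratification and equivariant resolution, each count is the trace function of an integral combination of Tate twists of isotypic parts of the cohomology of smooth projective varieties over $R$, after enlarging $R$. By Chebotarev's theorem, the two virtual characters of $\pi_1(\Spec R)$ agree on all $r$-th powers. The image of this group is an $\ell$-adic Lie group, in which the $r$-th powers contain an open subgroup. So the virtual representations agree after a finite extension of $R$, and they agree in each weight.

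Embed the fraction field of $R$ in an $\ell$-adic field, and identify $\overline\Q_\ell$ with $\C$ compatibly. The Hodge--Tate decomposition commutes with the finite group actions, so it gives the equality of the Hodge numbers.
\end{proof}

\section{Spectral curves and Hitchin morphisms}\label{sec spectral}
In this section we fix $k$, and $\mc G$ is an admissible $\mu_r$-gerbe on $\mc T_O$. It need not be defined over $R$. Its class on the generic fiber is $c\in H^2(C_F,\mu_r)$.

\subsection{Spectral curves}
The Hitchin base of $C_F$ is the $n$-dimensional vector space $B=\bigoplus_{i=2}^rH^0(C_F,\omega^i((i-1)D))$. It contains the $O$-lattice
\[
B_O=\bigoplus_{i=2}^rH^0\big(\mc T_O,\omega^i((i-1)D)\big).
\]
This lattice does not depend on $N$, because the stable model and its dualizing sheaf commute with base change. Let $B^\circ\subset B$ be the locus where the spectral curve $f:Y_\beta\to C_F$, taken in the total space of $\omega(D)$, is smooth and geometrically connected.

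We recall some standard facts; see \cite{BNR,LM,BKV} and \cite[Sections 5 and 6.1]{Hu}. They are geometric, so the twist plays no role in them. After enlarging $R$, they hold over $F$.
\begin{itemize}
\item[(S1)] The open set $B^\circ$ is non-empty. Its preimage is dense in the moduli space of stable Higgs bundles, since the Hitchin morphism is flat.
\item[(S2)] For $\beta\in B^\circ$, the Higgs bundles with characteristic polynomial $\beta$ are the direct images $f_*W$ of line bundles on $Y_\beta$. The flags are determined by $\phi$, and $\det f_*W=\Nm(W)\otimes L$.
\item[(S3)] The smooth fibers are Lagrangian torsors under the Prym varieties $P_\beta$. The symplectic form identifies the Lie algebra of $P_\beta$ with $B^\vee$ by Serre duality on $Y_\beta$. This identification is the same for every determinant.
\end{itemize}

Let $\mathfrak X(c)$ be the set of isomorphism classes of $c$-twisted Higgs bundles on $C_F$ with characteristic polynomial in $B_O\cap B^\circ$. It is a finite covering of an open set of $F$-points of the moduli space, hence an $F$-analytic manifold. The $n$-th power of the symplectic form defines a measure on it, where $O$ is given measure one. Denote the total volume by $v(c)$.

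For $\beta\in B^\circ(F)$, put
\[
\mc U_\beta=\ker\big(\Nm:f_*\mathbb G_m\to\mathbb G_m\big),\qquad
\Lambda_\beta=\ker\big(H^2(C_F,\mu_r)\to H^2(C_F,\mc U_\beta)\big).
\]
Here $\mu_r\subset\mc U_\beta$, and $\Nm$ is surjective for the \'etale topology, because it restricts to the $r$-th power on $\mathbb G_m$.

\begin{proposition}\label{prop fubini}
There is a measure $\nu$ on $B_O\cap B^\circ$, independent of $c$, such that
\[
v(c)=\int_{B_O\cap B^\circ}\mathbf 1_{\Lambda_\beta}(c)\,d\nu(\beta).
\]
\end{proposition}
\begin{proof}
By (S2), the fiber of $\mathfrak X(c)$ over $\beta$ classifies twisted line bundles on $Y_\beta$ with a trivialization of the norm. Locally on $C_F$, these objects form a gerbe banded by $\mc U_\beta$, whose class is the image of $\pm c$. The fiber is therefore empty if $c\notin\Lambda_\beta$, and it is a torsor under $H^1(C_F,\mc U_\beta)$ otherwise.

Fix a Haar measure on $B$. By (S3), the quotient measure on a non-empty fiber is induced by a Haar measure on $H^1(C_F,\mc U_\beta)$ which does not depend on $c$. Fubini's theorem completes the proof.
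\end{proof}

\subsection{Extension to the Deligne--Mumford curve}
The next statement replaces the properness of the Hitchin morphism.

\begin{proposition}\label{prop langton}
Every element of $\mathfrak X(c)$ extends to a $\mc G$-twisted Higgs bundle on $\mc T_O$ whose restriction to $\mc Y$ is stable and whose type is one of the chosen representatives of $\mc V/\Z\,r\mc Y$. The type is unique, and the extension is unique up to isomorphism.
\end{proposition}
\begin{proof}
We absorb the flags in a root stack along $D$, which is again regular.

Choose a torsion-free coherent twisted extension $E_0$ to $\mc T_O$. The characteristic polynomial of $\phi$ is integral. By Cayley--Hamilton, the sum of the images of $E_0$ under $1,\phi,\dots,\phi^{r-1}$, twisted by the corresponding powers of $\omega^{-1}$, is a $\phi$-invariant extension. Its reflexive hull is $\phi$-invariant. It is locally free, because the stack is regular of dimension two.

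Pull this extension back to $\mc S_{O'}$ and apply Langton's algorithm \cite{La}, in the form given for pure sheaves in \cite[Theorem 2.B.1]{HL}. If $E|_{\mc X}$ is unstable, with maximal destabilizing Higgs subsheaf $E'$, one replaces $E$ by the kernel of
\[
E\longrightarrow E|_{\mc X}/E'.
\]
If the process did not stop, it would produce a non-trivial $\phi$-invariant quotient of the generic fiber. The proof of this uses only Harder--Narasimhan filtrations and the existence theorem for coherent sheaves, so it applies on our proper stack. There is no such quotient, since the spectral curve is geometrically integral.

Two properties persist at each step. The subsheaf $E'$ is unique, so the kernel is equivariant and descends to $\mc T_O$. The sheaf $E|_{\mc X}/E'$ is pure of dimension one on a regular surface, so it has projective dimension one, and the kernel is locally free. We thus obtain a locally free extension on $\mc T_O$ with semistable restriction. This restriction is stable by admissibility.

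The isomorphism $\det E\simeq L$ on $C_F$ extends to $\det E\simeq L(V)$ for a unique $V\in\mc V$. Tensoring with a power of $\mc O(\mc Y)$, we make $V$ one of the representatives.

For uniqueness, let $E_1,E_2$ be two such extensions, of types $V_1,V_2$, and consider an isomorphism of their generic fibers. For a unique $j\in\Z$, it extends to a morphism $E_1(j\mc Y)\to E_2$ which is non-zero on $\mc X$. By stability, this is an isomorphism on $\mc X$, hence everywhere. Taking determinants gives $V_2=V_1+rj\mc Y$, so $j=0$.
\end{proof}

\begin{proposition}\label{prop volume}
We have $v(c)=r\,q^{-n}\,\#^{\rm vir}M_{\mc G}(k)$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop langton}, we can partition $\mathfrak X(c)$ according to the isomorphism class $\xi$ of the restriction to $\mc Y$. Since $H^2(k,\mu_r)=0$ and $H^1(k,\mu_r)$ has order $r$, exactly $r$ classes $\xi$ lie over each point of $M_{\mc G}(k)$. It suffices to show that a class $\xi$ over $M_{\mc G}^{(2d)}$ contributes $q^{-n-d}$.

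By Subsection \ref{subsec sl}, the deformations of $\xi|_{\mc X}$ along $\mc S_{O'}$ are prorepresented by $O'[[z_1,\dots,z_{2n}]]$. The group $\mu_N$ acts semilinearly on this ring. As $N$ is invertible, we may take each $z_i$ to be an eigenvector. Let $1\leq w_i\leq N$ be such that $z_i$ and $s^{w_i}$ have the same character.

There are no infinitesimal automorphisms, so an invariant $O'$-point carries a unique equivariant structure lifting that of $\xi$. The automorphism group $\mu_r$ of $\xi$ acts trivially on the deformation space. Hence the isomorphism classes of lifts of $\xi$ to $\mc T_O$ are the points
\[
z_i=s^{w_i}y_i,\qquad (y_1,\dots,y_{2n})\in O^{2n}.
\]
By (S1), the lifts whose characteristic polynomial is not in $B^\circ$ lie in the zero set of a non-zero power series. They have measure zero.

Relative Serre duality extends the symplectic form to a non-degenerate form on the deformation space over $O'$. Its $n$-th power is a unit times $dz_1\wedge\dots\wedge dz_{2n}$. Since $|s|=q^{-1/N}$, the volume of the set of lifts is $q^{-\sum w_i/N}$.

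Exactly $2d$ of the $w_i$ equal $N$. The invariant symplectic form on $\mathbb H^1(\mc K)$ shows that the others are symmetric under $w\mapsto N-w$. Therefore $\sum w_i/N=2d+(n-d)=n+d$.
\end{proof}

\begin{corollary}\label{cor independence}
For an admissible gerbe $\mc G$ over $\C$, the polynomial $\Ev(M_{\mc G})$ depends only on $(C,D)$ and on the class of $\mc G$ in $H^2$. It depends neither on the multiple $N$ of $N_0$ nor on the stability parameters.
\end{corollary}
\begin{proof}
The definition of $v(c)$ involves neither $N$ nor the stability parameters. Two gerbes with the same class in $H^2$ have classes on $C_F$ which differ by an element of $H^1(k,H^1)$. This element dies over the extension of $k$ of degree $r$. Apply Proposition \ref{prop volume} and Lemma \ref{lem katz}.
\end{proof}

\section{Norm maps}\label{sec norm}
Poincar\'e duality and local Tate duality give a perfect symmetric pairing of finite groups
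\[
\langle\ ,\ \rangle:H^2(C_F,\mu_r)\times H^2(C_F,\mu_r)\longrightarrow H^4(C_F,\mu_r^{\otimes2})=\Z/r;
\]
see \cite[Chapter II, Section 7]{Mi}. The following is the form of SYZ duality that we need. It makes no assumption on the reduction of either curve.

\begin{proposition}\label{prop lagrangian}
For every $\beta\in B^\circ(F)$, we have $\Lambda_\beta=\Lambda_\beta^\perp$.
\end{proposition}
\begin{proof}
We omit $\beta$ from the notation, and cohomology is taken on $C_F$ unless indicated. Put $\mathbf Z=\prod_{\ell\mid r}\Z_\ell$. The composite of the inclusion and the norm,
\[
\mathbf Z(1)\longrightarrow f_*\mathbf Z(1)\longrightarrow\mathbf Z(1),
\]
is multiplication by $r$. Let $A'$ be the cokernel of the first map. Let $A$ be the second map, viewed as a complex in degrees $0$ and $1$. Put $A_\infty=A\otimes^L\Q/\Z$ and $A'_\infty=A'\otimes^L\Q/\Z$. The octahedral axiom gives the first of the distinguished triangles
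\[
A\longrightarrow A'\xrightarrow{\ \tau\ }\mu_r,\qquad\qquad
\mu_r\xrightarrow{\ \iota\ }A_\infty\longrightarrow A'_\infty,
\]
and the second is obtained from it by tensoring with $\Q/\Z$. Here $\tau$ is the norm modulo $r$, and $\iota$ is induced by the inclusion of $\mu_r$ in $f_*\mu_r$. Denote the induced maps on $H^2$ by $\tau_*$ and $\iota_*$.

\textbf{Step 1}: $\ker\iota_*=({\rm im}\,\tau_*)^\perp$. Under duality on $C_F$ and on $Y$, pullback and norm are transposes of each other. By the five lemma, $H^2(A')$ and $H^2(A_\infty)$ are Pontryagin dual. A morphism $\mu_r\to A_\infty$ is determined by its composite with $A_\infty\to f_*\mathbf Z(1)\otimes\Q/\Z$. It follows that the transpose of $\tau$ is $\iota$, up to sign, which proves the claim.

\textbf{Step 2}: $\ker\iota_*={\rm im}\,\tau_*$. By the second triangle, $\ker\iota_*$ is the image of the boundary map $H^1(A'_\infty)\to H^2(\mu_r)$. Up to sign, this map is the Bockstein $H^1(A'_\infty)\to H^2(A')$ followed by $\tau_*$. The image of the Bockstein is the torsion subgroup. So it is enough to prove that $H^2(A')\otimes\Q=0$.

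The geometric cohomology of $A'\otimes\Q$ is concentrated in degree one, where it is the rational Tate module $W$ of the Prym variety $P$. Hence $H^2(A')\otimes\Q=H^1(F,W)$. Let $p$ be the characteristic of $F$. The compact group $P(F)$ has an open pro-$p$ subgroup, and $p\nmid r$, so $H^0(F,W)=0$. A polarization gives $W^\vee(1)\simeq W$, so $H^2(F,W)=0$ by Tate duality. The local Euler characteristic formula now gives $H^1(F,W)=0$.

\textbf{Step 3}: $\ker\iota_*=\Lambda$. The sheaf $\mc U$ is quasi-isomorphic to the complex $f_*\mathbb G_m\to\mathbb G_m$. The Kummer sequences of the two terms give an exact sequence
\[
0\longrightarrow H^1(\mc U)\otimes\big(\Z[1/r]/\Z\big)\longrightarrow H^2(A_\infty)\longrightarrow H^2(\mc U).
\]
The group $H^1(\mc U)$ is an extension of the kernel of $\Nm:\Pic Y\to\Pic C_F$ by the finite group $F^\times/F^{\times r}$. That kernel contains an open pro-$p$ subgroup of $P(F)$ with finite index. The first term of the sequence therefore vanishes, and $\ker\iota_*=\Lambda$.
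\end{proof}

\section{Topological mirror symmetry}

\subsection{A reciprocity for Lagrangian subgroups}
\begin{lemma}\label{lem reciprocity}
Let $G$ be a finite abelian group with a perfect symmetric pairing to $\Z/r$, and let $\psi$ be a faithful character of $\Z/r$. Let $U,\Lambda\subset G$ satisfy $U=U^\perp$ and $\Lambda=\Lambda^\perp$. Put
\[
S(x,y)=\sum_{u\in U}\mathbf 1_\Lambda(x+u)\,\psi\langle u,y\rangle .
\]
Then $\psi\langle x,y\rangle\,S(x,y)=S(y,-x)$ for all $x,y\in G$.
\end{lemma}
\begin{proof}
The sum $S(x,y)$ is empty unless $x\in\Lambda+U$. In that case it runs over a coset of $\Lambda\cap U$, so it vanishes unless $y\in(\Lambda\cap U)^\perp=\Lambda+U$. The same holds for $S(y,-x)$. We may thus assume that $x+u\in\Lambda$ and $y+u'\in\Lambda$ for some $u,u'\in U$. Then
\[
S(x,y)=|\Lambda\cap U|\,\psi\langle u,y\rangle,\qquad S(y,-x)=|\Lambda\cap U|\,\psi\langle u',x\rangle^{-1}.
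\]
The lemma follows from $0=\langle x+u,y+u'\rangle=\langle x,y\rangle+\langle u,y\rangle+\langle x,u'\rangle$.
\end{proof}

\subsection{The proof of topological mirror symmetry}
\begin{proof}[Proof of Theorem $\ref{thm main}$]
The assertion on admissibility is Lemma \ref{lem admissible}. Let $a,b$ be admissible, and let $k$ be a finite field over $R$. By (R3), the Hochschild--Serre sequence for $F^{\rm nr}/F$ reads
\[
0\longrightarrow U\longrightarrow H^2(C_F,\mu_r)\longrightarrow H^2\longrightarrow0,\qquad U=H^1(k,H^1)\simeq H^1 .
\]
The subgroup $U$ is isotropic, because $k$ has cohomological dimension one. The induced pairing of $U$ with $H^2$ is the Poincar\'e pairing of $T$, multiplied by a fixed unit of $\Z/r$. It is perfect, so $U=U^\perp$. Let $c_a,c_b\in H^2(C_F,\mu_r)$ be the classes of $\mc G_a$ and $\mc G_b$.

By Lemma \ref{lem extend}, each $u\in H^1$ is represented by a $\mu_r$-torsor $\eta_u$ on $\mc T_O$. Its cup product with the unramified $\Z/r$-torsor of $O$ is a $\mu_r$-gerbe. With a suitable sign convention, the product of this gerbe and $\mc G_a$ is a gerbe $\mc G_a^u$ with class $c_a+u$ on $C_F$.

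Over the extension of $k$ of degree $r$, the gerbe $\mc G_a^u$ is isomorphic to $\mc G_a$, and the descent data differ by $\eta_u^{\pm1}$. So $\mc G_a^u$ is admissible, and $M_{\mc G_a^u}$ is the form of $M_a$ in which Frobenius is composed with the action of $\pm u$. We can choose the faithful character $\psi$ to absorb this sign and the unit above; the choice is independent of $a$ and $b$. Proposition \ref{prop volume} and the Lefschetz trace formula then give
\begin{equation}\label{eq fourier}
\sum_{u\in U}v(c_a+u)\,\psi\langle u,c_b\rangle=r\,q^{-n}\,|H^1|\cdot\#^{\rm vir}M_a(k)_b .
\end{equation}
In the same way,
\begin{equation}\label{eq fourier2}
\sum_{u\in U}v(c_b+u)\,\psi\langle u,-c_a\rangle=r\,q^{-n}\,|H^1|\cdot\#^{\rm vir}M_b(k)_{-a}.
\end{equation}

By Proposition \ref{prop fubini}, the left sides are the integrals over $\beta$ of the sums $S(c_a,c_b)$ and $S(c_b,-c_a)$ formed with $\Lambda=\Lambda_\beta$. These integrals converge absolutely, since the volumes involved are finite by Proposition \ref{prop volume}. Proposition \ref{prop lagrangian} allows us to apply Lemma \ref{lem reciprocity} for each $\beta$. We obtain
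\[
\psi\langle c_a,c_b\rangle\cdot\#^{\rm vir}M_a(k)_b=\#^{\rm vir}M_b(k)_{-a}.
\]
Replacing $k$ by its extension of degree $r$ multiplies $\langle c_a,c_b\rangle\in\Z/r$ by $r$, so the root of unity becomes $1$. Lemma \ref{lem katz} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{cor slpgl}$]
Every class is admissible, so
\[
\Ev(M_0)=\sum_{b\in H^2}\Ev(M_0)_b=\sum_{b\in H^2}\Ev(M_b)_0=\Ev(M_{\PGL_r}(\mc Y)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary $\ref{cor stable}$]
The deformations of a stable pointed curve are unobstructed and smooth the nodes independently. Hence a smoothing with smooth total space exists, and we can take $N_0=1$. For $N=1$, the line bundle $\mc O(X)$ is trivial, so the space $M_{\mc G}$ of the trivial gerbe consists of $r$ copies of $M^{\rm ord}_{\SL_r}(X)$. By Lemma \ref{lem admissible} and Corollary \ref{cor independence}, it has the same polynomial $\Ev$ as $M_{\SL_r}(\mc Y_r)$. Now apply Corollary \ref{cor slpgl}.
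\end{proof}

\begin{remark}
One may restrict the integrals to those $\beta\in B_O$ with a given restriction to $\mc Y$. The same proof then gives Theorem \ref{thm main} for each fiber of the Hitchin morphism of $\mc Y$, with the powers of $uv$ in \eqref{eq Evir} taken from the ambient components. In particular, it holds for the nilpotent cones.
\end{remark}

\begin{example}\label{ex genus two}
Let $r=2$, let $\Sigma$ have genus two, and let a generator of $\mu_4$ act by the hyperelliptic involution $\sigma$. Take $D=\emptyset$ and $\mc Y=[\Sigma/\mu_4]$. This is a $\mu_2$-gerbe over a projective line with six stacky points $w_1,\dots,w_6$.

The group $H^1$ is the group of even subsets of $\{w_1,\dots,w_6\}$. The group $H^2$ consists of all subsets modulo complement, and the pairing is the parity of the intersection. The classes of odd degree are the odd subsets $I$.

A point of $M_I$ is a stable Higgs bundle with determinant $\mc O(\sum_{w\in I}w)$, together with a lift of $\sigma$ compatible with the determinant. The square of the lift is $\pm1$. According to this sign, the lift is non-scalar exactly over $J=I$, or exactly over the complement $J=I^c$. Let $P_J$ be the corresponding moduli space of rank two Higgs bundles on the line with $\mu_2$-points at $J$. It is empty if $|J|=1$, a point if $|J|=3$, and four-dimensional if $|J|=5$. Then $M_I$ is a union of copies of $P_I$ and $P_{I^c}$. The group $H^1$ permutes the copies of $P_J$ transitively, and the stabilizer is the group of even subsets of $J$.

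Take $a=\{w_1\}$ and $b=\{w_1,w_2,w_3\}$. The space $M_b$ consists of two orbits of eight points. The character $a$ is trivial on the stabilizer of exactly one of these orbits, so $\Ev(M_b)_a=1$. Theorem \ref{thm main} predicts that the character $b$ occurs exactly once in the cohomology of $P_{\{w_2,\dots,w_6\}}$, in Hodge type $(2,2)$.

This can be seen directly. The fixed locus of the $\mathbb G_m$-action on that fourfold consists of a quartic del Pezzo surface and sixteen points of index four. The group $(\Z/2)^4$ permutes the points simply transitively, and the character $b$ does not occur in the cohomology of the surface.
\end{example}

\end{document}
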